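# THE OKA PRINCIPLE FOR RAMIFIED MULTIVALUED SECTIONS

Claude

*Autonomous unpublished manuscript*

## 0. Introduction.

A $d$-valued section of a holomorphic map $h\colon Z\to X$ selects $d$ points, counted with multiplicity, in every fibre. The holomorphic ones describe analytic cycles in $Z$ which are finite over $X$. When $X$ is Stein, one would like to know whether every continuous $d$-valued section can be deformed to a holomorphic one. For $d=1$ this is the Oka principle of Grauert and Gromov [G], which is by now well understood [F2, F3, K].

For $d>1$ the basic result is due to Forstnerič [F1, Theorem 1.1]. It allows $h$ to be ramified over a subvariety $X_0\subset X$, provided that $h$ is an elliptic submersion elsewhere and the given section $F$ is holomorphic near $X_0$. However, $F$ must be **unramified** outside $X_0$, and its discriminant locus must have zero $(2n-1)$-dimensional Hausdorff measure, where $n=\dim X$. Under these two hypotheses the branched covering underlying $F$ is already holomorphic, and the proof never moves it.

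Later work weakened the assumptions on $h$ but, to our knowledge, not those on $F$. The recent advances [O, A1, A2] concern smooth targets, among them certain Hilbert schemes and symmetric powers of curves. Symmetric powers of manifolds of dimension at least two are singular, and for singular targets the Oka principle can fail [LL].

We determine exactly when both hypotheses on $F$ can be removed. Suppose that $h$ is an Oka map with $k$-dimensional fibres outside $X_0$. Then the Oka principle holds for **all** continuous $d$-valued sections if
$$n\le 2\quad\text{or}\quad k\le 1\quad\text{or}\quad d=1,$$
and it fails for every other triple $(n,k,d)$ (Theorems 1.1 and 1.2). The positive part comes from an Oka principle, valid in all dimensions, for sections with curvilinear ramification (Theorem 1.3). Its proof deforms the branched covering together with its map to $Z$.

## 1. The results.

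Complex spaces are finite dimensional, and reduced unless we say otherwise. The set of points at which $h$ is not a submersion of manifolds is denoted by $\mathrm{br}_h$. Let $S^d(Z)$ be the subvariety of the symmetric power $Z^d_{\rm sym}$ formed by the $d$-tuples lying in one fibre of $h$. A **$d$-valued section** is a section of $S^d(Z)\to X$. It is **unramified** if it is locally a union of continuous single-valued sections. Approximation refers to a complete distance on $Z$.

**Definition 1.** A holomorphic submersion $\pi\colon M\to B$ has the **Oka property** if the following holds for every Stein space $T$, compact $\mathcal O(T)$-convex set $C\subset T$ and holomorphic map $T\to B$. Every continuous lifting $T\to M$ which is holomorphic near $C$ is homotopic to a holomorphic lifting, through liftings which are holomorphic near $C$ and arbitrarily close to it on $C$. If $\pi$ is also a Serre (equivalently, Hurewicz) fibration, it is an **Oka map**. A manifold is **Oka** if its map to a point is.

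Proper elliptic submersions and fibre bundles with Oka fibres are Oka maps [F3, K]. Our standing assumptions are:

$(*)$ *$h\colon Z\to X$ is a holomorphic map onto an $n$-dimensional Stein space. $X_0\supset h(\mathrm{br}_h)$ is a nowhere dense closed subvariety, and $h$ is an Oka map with $k$-dimensional fibres over $X'=X\setminus X_0$. $\mathcal J$ is a coherent ideal sheaf with zero set $X_0$, and $K\subset X$ is compact and $\mathcal O(X)$-convex.*

**1.1 Theorem (The Oka principle for arbitrary multivalued sections).** *Assume $(*)$, and let $n\le2$, or $k\le1$, or $d=1$. Let $F$ be a continuous $d$-valued section of $h$ which is holomorphic near $K\cup X_0$, and let $\epsilon>0$. There is a homotopy $F_t$ $(t\in[0,1])$ of continuous $d$-valued sections such that $F_0=F$, the section $F_1$ is holomorphic on $X$, and every $F_t$ is holomorphic near $K\cup X_0$, agrees with $F$ modulo $\mathcal J$, and is $\epsilon$-close to $F$ on $K$.*

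**1.2 Theorem (Sharpness).** *Let $k\ge2$ and $d\ge2$.*

*(a) For every $n\ge3$ there are a closed complex submanifold $X_0\subset\mathbb C^n$ and a continuous unramified $d$-valued section $F$ of $\mathbb C^n\times\mathbb C^k\to\mathbb C^n$, holomorphic near $X_0$, such that no holomorphic $d$-valued section agrees with $F$ on $X_0$.*

*(b) For every $n\ge2$ there are an elliptic submersion $Z\to\mathbb C^n$ with $k$-dimensional fibres and a continuous $d$-valued section, holomorphic near a hyperplane $X_0$, which is not homotopic relative to $X_0$ to a holomorphic one.*

*(c) There is a continuous map from a three-dimensional Stein manifold to $((\mathbb C^*)^3)^2_{\rm sym}$ which is not homotopic to a holomorphic map.*

*Remarks concerning these theorems.* 1. The principal case of Theorem 1.1 is $n=2$, $k\ge2$. The case $d=1$ is essentially contained in [F1] and [K].

2. Oka maps need not be elliptic, and elliptic submersions need not be fibrations. So the hypothesis on $h$ neither implies nor follows from the one in [F1]. By (b), the fibration condition cannot be omitted once $F$ is allowed to ramify.

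3. By (a), the hypothesis on the discriminant cannot be dropped from [F1, Theorem 1.1] when $n\ge3$. By (c), the failure is not caused by interpolation alone.

A **curvilinear covering** of degree $d$ is a continuous rank $d$ bundle $\mathcal A$ of commutative unital $\mathbb C$-algebras, each generated by one element. We identify it with its spectrum $W$, which is locally given by
$$\tau^d+a_1(x)\tau^{d-1}+\dots+a_d(x)=0$$
with continuous $a_j$. The fibres $W_x$ are counted with multiplicities.

**Definition 2.** A continuous $d$-valued section $F$, holomorphic on an open set $U\supset K\cup X_0$, is **curvilinear** if there are

- a curvilinear covering $W\to X'$ and a continuous map $g\colon W\to Z$ over $X$ with $g(W_x)=F(x)$;
- a possibly nonreduced complex space $W_0$, a finite holomorphic map $\nu\colon W_0\to U$ and a holomorphic map $g_0\colon W_0\to Z$ over $X$, such that over $U\setminus X_0$ the map $\nu$ is flat and $(\mathcal A,g)$ is given by $(\nu_*\mathcal O_{W_0},g_0)$.

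The sections treated in [F1] are curvilinear, with $W$ unramified [F1, Lemma 5.1].

**1.3 Theorem (The Oka principle for curvilinear sections).** *Under $(*)$, the conclusion of Theorem 1.1 holds for every curvilinear $F$, for all $n$, $k$ and $d$.*

Two special cases of Theorem 1.1 deserve mention; for the ellipticity of $h$ in the second one see [F1, Corollary 1.2].

**1.4 Corollary.** *(a) Every continuous map from a Stein manifold of dimension at most two to a symmetric power of an Oka manifold is homotopic to a holomorphic map, with approximation and jet interpolation as in Theorem 1.1.*

*(b) If $h$ is proper over $X'$ and its fibres there are unions of rational or elliptic curves, then the conclusion of Theorem 1.1 holds in every dimension.*

In the first dimension where Theorem 1.1 fails, curvilinearity is the exact obstruction.

**1.5 Corollary.** *Let $h$ be an Oka map onto a three-dimensional Stein manifold, and let $K=X_0=\emptyset$. A continuous $d$-valued section is homotopic to a holomorphic one if and only if it is homotopic to a curvilinear one.*

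*Open problem.* We have no such criterion for $n\ge4$. We also leave aside elliptic submersions which are not fibrations when $n=1$ or $k=1$.

Section 2 contains the tools. In Section 3 we construct a manifold of coverings mapped to the fibres of $h$ and prove that it has the Oka property over $X'$. Section 4 handles $X_0$ and proves Theorem 1.3. In Section 5 we show that in the range of Theorem 1.1 every section can be made curvilinear. The counterexamples are in Section 6.

## 2. Sprays and gluing.

Let $\pi\colon M\to B$ be a submersion. A **spray** over a holomorphic map $f\colon U\to M$ is a holomorphic map $\sigma(x,t)$, defined near $U\times\{0\}$ in $U\times\mathbb C^N$, with $\sigma(x,0)=f(x)$ and $\pi\sigma(x,t)=\pi f(x)$. It is **dominating** if $\partial_t\sigma(x,0)$ maps onto $\ker d\pi$, and **entire** if it is defined on $U\times\mathbb C^N$.

**2.1 Theorem** (Kusakabe [K, Theorem 1.3]). *Suppose that every holomorphic map to $M$ from a neighbourhood of a compact convex set in a Euclidean space admits an entire dominating spray near that set. Then $\pi$ has the Oka property.*

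**2.2 Lemma.** *Let $\pi\colon T\to B$ be a holomorphic map of complex spaces, $T_0\supset\mathrm{br}_\pi$ a closed subvariety and $\Omega\subset T$ a Stein open set. There is a spray $s$ over the inclusion of $\Omega$ which is dominating on $\Omega\setminus T_0$, such that $s(z,t)\in T_0$ if and only if $z\in T_0$.*

This is [F1, Proposition 2.2], where $T_0=\mathrm{br}_\pi$. The same proof applies: one composes flows of vertical vector fields vanishing on $T_0$. Graphs of holomorphic maps from Stein spaces have Stein neighbourhoods [Si], so such maps into the total space of a submersion admit local dominating sprays.

**2.3 Lemma.** *Let $\sigma$ be a dominating spray over $f\colon U\to M$, with $U$ a Stein manifold, and let $C\subset U$ be compact.*

*(a) The map $(x,t)\mapsto(x,\sigma(x,t))$ has a holomorphic right inverse near the graph of $f$ in $U\times_BM$, equal to $(x,0)$ on the graph.*

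*(b) If $\sigma'$ is holomorphic, $\pi\sigma'=\pi\sigma$, and $\sigma'$ is close to $\sigma$ on a fixed neighbourhood of $C\times\{0\}$, then $\sigma'(x,t)=\sigma(x,t+c(x,t))$ on a smaller fixed neighbourhood. Here $c$ is holomorphic, depends continuously on $\sigma'$, and vanishes for $\sigma'=\sigma$.*

*(c) In this case $\sigma'(x,a(x)+t)$ is a dominating spray over $f$ near $C$, for some small holomorphic $a$.*

This is standard [F3, §5.9]. One applies the implicit function theorem in a holomorphic complement of $\ker\partial_t\sigma(x,0)$, and for (c) one solves $a+c(x,a)=0$.

Next comes a variant of Forstnerič's gluing lemma [F3, §5.9], adapted to singular $X$ and noncompact $X_0$.

**2.4 Lemma.** *Let $X$ be Stein, $\mathcal J$ a coherent ideal sheaf with zero set $X_0$, $L\subset X$ compact and $\mathcal O(X)$-convex, and $\varphi\in\mathcal J(X)$. Let $A_0,B_0\subset\mathbb C$ be compact sets covering $\varphi(L)$, with $\overline{A_0\setminus B_0}\cap\overline{B_0\setminus A_0}=\emptyset$. If $X_0\neq\emptyset$, assume $0\in A_0\setminus B_0$. Put $A=L\cap\varphi^{-1}(A_0)$, $B=L\cap\varphi^{-1}(B_0)$ and $C=A\cap B$. Fix a neighbourhood $V$ of $C\times\{0\}$ in $X\times\mathbb C^N$.*

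*For every sufficiently small holomorphic $c\colon V\to\mathbb C^N$ there are holomorphic maps $\alpha$ and $\beta$ to $\mathbb C^N$, on fixed neighbourhoods of $A\cup X_0$ and of $B$, with*
$$\alpha=\beta+c(x,\beta)\quad\text{on a fixed neighbourhood of }C.$$
*The components of $\alpha$ lie in $\mathcal J$. Both maps depend continuously on $c$ and vanish for $c=0$.*

*Proof.* Choose an open set $O$ with $C\subset O\Subset X\setminus X_0$ and a ball $\mathbb B$ with $\overline O\times\mathbb B\subset V$. For each point outside $L\cup X_0$, some function in $\mathcal J(X)$ has modulus $>1$ there and $<1$ on $L$. A point of $bO$ either lies outside $L$ or is mapped by $\varphi$ outside $A_0\cap B_0$.

Hence there are an open set $D\supset A_0\cap B_0$ and $\Phi\in\mathcal J(X)^p$, with $\Phi(L)$ in the unit polydisc $\Delta^p$, such that $(\varphi,\Phi)(bO)$ misses $D\times\Delta^p$. After adding small components, $\Phi$ embeds $\overline O$. Then $(\varphi,\Phi)$ identifies a neighbourhood of $C$ with a closed subvariety of $D\times\Delta^p$. By Cartan's Theorem B and Michael's selection theorem [M], $c$ has a holomorphic extension $\tilde c$ to $D\times\Delta^p\times\mathbb B$ which depends continuously on $c$ and vanishes for $c=0$.

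Take a polydisc $P\Subset\Delta^p$ about $0$ containing $\Phi(L)$. Take small neighbourhoods $A_1\supset A_0$ and $B_1\supset B_0$ with $A_1\cap B_1\Subset D$, and a smooth function $\chi$ equal to $0$ near $\overline{A_1\setminus B_1}$ and to $1$ near $\overline{B_1\setminus A_1}$. For $u\in H^\infty((A_1\cap B_1)\times P)^N$, let $v$ be the Cauchy transform of $u\bar\partial\chi$ in the first variable. Then
$$a(u)=\chi u-v,\qquad b(u)=(\chi-1)u-v$$
are bounded linear operators into $H^\infty(A_1\times P)^N$ and $H^\infty(B_1\times P)^N$, with $a(u)-b(u)=u$. If $X_0\ne\emptyset$, subtract the constant $a(u)(0,0)$ from both.

For small $c$ the map $u\mapsto\tilde c(\cdot,b(u))$ is a contraction of a small ball. At its fixed point put $\alpha=a(u)\circ(\varphi,\Phi)$ and $\beta=b(u)\circ(\varphi,\Phi)$. ∎

If $\sigma_B(x,t)=\sigma_A(x,t+c(x,t))$, then $\sigma_A(x,\alpha(x))$ and $\sigma_B(x,\beta(x))$ agree near $C$. We call this **gluing**.

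## 3. A manifold of branched coverings.

Fix $m>d$. Let $\Xi$ be the Zariski open subset of the Hilbert scheme of $\mathbb C^m$ consisting of those subschemes $\xi$ of length $d$ for which $\mathcal O(\xi)$ is generated by one element and the restriction $(\mathbb C^m)^*\to\mathcal O(\xi)$ is onto.

If the linear function $\tau$ generates $\mathcal O(\xi)$, the nearby schemes are given by a monic equation of degree $d$ in $\tau$ and by expressing the other coordinates as polynomials in $\tau$ of degree $<d$. The coefficients are local coordinates, so $\Xi$ is smooth and the reduced schemes are dense in it. A point of $\Xi$ is an algebra together with a linear surjection from $(\mathbb C^m)^*$. Hence **$GL_m(\mathbb C)$ has finitely many orbits in $\Xi$**, one for each partition of $d$.

Let $M(Z)$ be the set of triples $(x,\xi,g)$ with $x\in X'$, $\xi\in\Xi$ and $g\colon\xi\to Z_x$ a holomorphic map. We identify a triple with the graph of $g$, a subscheme of $Z_x\times\mathbb C^m$. Writing $g$ as a polynomial in $\tau$ in local fibre coordinates shows that $M(Z)$ is a manifold and that $M(Z)\to X'\times\Xi$ is a submersion. Let $p$ be the projection to $\Xi$; it is $GL_m$-equivariant. For a manifold $Y$, regarded as a fibration over a point, we get $M(Y)$.

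A holomorphic map $\xi\colon T\to\Xi$ defines a finite flat family $W_\xi\subset T\times\mathbb C^m$. A holomorphic map $T\to M(Z)$ consists of such a $\xi$, a map $T\to X'$, and a holomorphic map $g\colon W_\xi\to Z$ over it. Suppose that $T$ is a connected Stein manifold and some $\xi(x)$ is reduced. Then $W_\xi$ is a reduced Stein space, and locally uniform convergence of maps $g$ implies that of the corresponding maps to $M(Z)$.

**3.1 Proposition.** *If $Y$ is an Oka manifold, then so is $M=M(Y)$.*

This also follows from the recent preprint [A1], according to which a manifold with a dense Zariski open Oka subset is Oka. We give a direct proof. The comb in Step 2 goes back to Alarcón and Forstnerič [AF]. Planar extension with parameters and the removal of real faces are used in [O] and [A1].

*Proof.* We show by induction on $n$ that holomorphic maps to $M$ from neighbourhoods of compact convex sets in $\mathbb C^n$ can be approximated by entire maps. This characterizes Oka manifolds [F3, Theorem 5.4.4]. The case $n=0$ is trivial; assume the statement for $n-1$.

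Call $f$ **generic** if $p\circ f$ is transverse to all orbits. Sard's theorem, applied to a local dominating spray, shows that every map can be approximated by generic ones.

*Step 1: A generic map $f$ near a compact convex set $D\subset\mathbb C^{n-1}$ admits an entire dominating spray near $D$.*

Apply Lemma 2.2 to $\mathrm{id}\times p$ on a Stein neighbourhood of the graph of $f$. We obtain a local spray $\sigma(z,t)=s(z,f(z),t)$ which preserves and dominates the fibres of $p$. By transversality,
$$S_0(z;\lambda,t,\eta)=\exp(\eta)\cdot\sigma(z+\lambda,t),\qquad\lambda\in\mathbb C^{n-1},\ \eta\in\mathfrak{gl}_m,$$
is a local spray over $f$ which dominates all of $TM$.

Approximate $f$ on a convex neighbourhood of $D$ by an entire map $f'=(\xi,g)$. The space $W_\xi$ is reduced, since $f$ is generic. The spray $s(z,f'(z),t)$ is close to $\sigma$. It corresponds to a holomorphic map $G(w,t)$ into $Y$, defined for small $t$ and for $w\in W_\xi$ over a neighbourhood of $D$, with $G(w,0)=g(w)$.

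Cutting off the variable $t$ extends $G$ continuously to $W_\xi\times\mathbb C^N$. As $Y$ is Oka, we can approximate it by a holomorphic map on that space. Thus $\sigma$ is approximable by maps $\tilde\sigma$ which are entire in $(z,t)$. Then $\exp(\eta)\cdot\tilde\sigma(z+\lambda,t)$ is entire and approximates $S_0$, and Lemma 2.3(c) applies.

*Step 2: Let $L\subset\mathbb C^n$ be compact and convex, $\ell$ a nonconstant real affine function, and $E=L\cap\{\ell\le0\}$. Suppose that for some vector $v$,*
$$(L\cap\{\ell\ge0\})-v\subset L\cap\{\ell<0\}.$$
*Then every holomorphic map $f$ near $E$ can be approximated on $E$ by maps holomorphic near $L$.*

We may assume $E\neq L$. Choose affine coordinates $(z,w)\in\mathbb C^{n-1}\times\mathbb C$ with $\ell=\operatorname{Re}w$ and $v=(0,\omega)$, where $\operatorname{Re}\omega>0$. Write $w=iy+u\omega$ with $y,u$ real, and put $r(w)=iy+\min(u,0)\,\omega$. The hypothesis gives $(z,r(w))\in E$ for all $(z,w)\in L$.

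We may take $f$ generic. The slice $f(\cdot,w)$ is generic unless $w$ is a critical value of the last coordinate on the preimage of some orbit. There are only countably many such values. After a small translation of $f$ in $w$, all slices with $w\in i\mathbb R$ are therefore generic.

Let $\sigma(z,w,t)$ be a local dominating spray over $f$ near $E$, and write $E_w=\{z:(z,w)\in E\}$. By Step 1 and Lemma 2.3(a), every $w_0\in i\mathbb R$ has a disc neighbourhood $\Delta$ on which
$$\sigma(z,w,t)=S(z,a(z,w,t))\tag{3.1}$$
for small $t$ and for $z$ in an open set containing all $E_w$, $w\in\Delta$. Here $a$ is holomorphic and $S$ is entire in its second variable.

Choose $R$ with $w(L)\subset Q=\{|y|\le R,\ |u|\le R\}$. Choose $-R=y_0<\dots<y_q=R$ such that each segment $[iy_{j-1},iy_j]$ lies in one of these discs, with data $S_j,a_j$. By Mergelyan's theorem, a polynomial $\psi$ approximates $r$ on the comb
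$$Q\cap\Big(\{u\le0\}\cup\bigcup_j\{y=y_j\}\Big).$$
For small $\delta>0$ it also approximates $r$ on
$$A_0=\{w\in Q: u\le2\delta\ \text{ or }\ |y-y_j|\le2\delta\text{ for some }j\}.$$
Let $B_0$ be the union of the disjoint sets
$$B^j=\{w\in Q:u\ge\delta,\ y_{j-1}+\delta\le y\le y_j-\delta\}.$$
Define $A,B,C$ as in Lemma 2.4, with $\varphi=w$ and $\mathcal J=\mathcal O$.

The spray $\sigma_A(z,w,t)=\sigma(z,\psi(w),t)$ is dominating near $A$, and $\sigma_A(\cdot,0)$ is close to $f$ on $E$. The set $A_0\cap B^j$ is U-shaped and has connected complement, so the part of $C$ over it is polynomially convex. Near that part, (3.1) gives $\sigma_A=S_j(z,a_j(z,\psi(w),t))$.

Approximate the second argument by a polynomial map. Over $B^j$ every $(z,w)\in L$ has $z\in E_{r(w)}$, so $S_j$ is defined there. We thus obtain a holomorphic map $\sigma_B$ near $B\times\mathbb C^N$ which is as close as we wish to $\sigma_A$ near $C\times\{0\}$. Gluing by Lemmas 2.3(b) and 2.4 completes Step 2.

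*Step 3.* It suffices to treat a strictly convex compact set $E$ whose interior contains a ball $\mathbb B(0,\rho)$. By strict convexity there is $\delta>0$ such that every closed half-space missing the interior of $E$ meets $(1+\delta)E$ in a set of diameter $<\rho$.

Given $f$ near $E$, choose nonconstant real affine functions $\ell_1,\dots,\ell_q$, nonpositive on $E$, and put
$$L_j=(1+\delta)E\cap\{\ell_i\le0\text{ for }i>j\},$$
so that $L_0$ lies in the domain of $f$. For any $v$ in the cap $L_j\cap\{\ell_j\ge0\}$, the translate of this cap by $-v$ lies in $\mathbb B(0,\rho)$. So Step 2 takes us from $L_{j-1}$ to $L_j$, and finally to $(1+\delta)E$. The same $\delta$ works for all dilates of $E$. Iteration gives an entire approximant. ∎

**3.2 Proposition.** *The submersion $M(Z)\to X'$ has the Oka property.*

*Proof.* We prove the following. *If $\Omega$ is a convex domain in a Euclidean space, $b\colon\Omega\to X'$ is holomorphic and $E\subset\Omega$ is compact and convex, then every holomorphic lifting $f=(\xi,g)$ of $b$ near $E$ can be approximated by liftings over $\Omega$.* Applied to local dominating sprays and combined with Lemma 2.3(c), this verifies the hypothesis of Theorem 2.1.

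The fibration $b^*Z\to\Omega$ is fibre homotopy trivial, and its fibre $Y$ is Oka. Choose a continuous map $r\colon b^*Z\to Y$ and a fibre preserving map $i\colon\Omega\times Y\to b^*Z$ such that $i(x,r(z))$ is fibrewise homotopic to $z$.

Let $E_1$ be a compact convex neighbourhood of $E$, and let $f$ be holomorphic on a convex domain $U\supset E_1$. After a perturbation, $W=W_\xi$ is reduced. Then $r\circ g$ is homotopic to a holomorphic map $g'\colon W\to Y$. By Proposition 3.1 we can approximate $(\xi,g')$ near $E_1$ by an entire map $(\tilde\xi,\tilde g')$. Put $\widetilde W=W_{\tilde\xi}$. Lemma 2.3(a), applied to the $\Xi$-component of a local dominating spray over $f$, gives a holomorphic lifting $(\tilde\xi,g_1)$ of $b$ near $E_1$ which is close to $f$.

The homotopy from $r\circ g$ to $g'$ extends to a neighbourhood of $W$ in $U\times\mathbb C^m$. If the approximations are close, this neighbourhood contains $\widetilde W|_{E_1}$, and there the two ends of the homotopy are close to $r\circ g_1$ and $\tilde g'$. These two maps are therefore homotopic over $E_1$.

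Hence $g_1$ is fibrewise homotopic over $E_1$ to $i(x,\tilde g')$, which is defined on all of $\widetilde W|_\Omega$. So $g_1$ extends from a neighbourhood of $\widetilde W|_E$ to a continuous lifting over $\Omega$. The Oka property of $h$, applied on the reduced Stein space $\widetilde W|_\Omega$, makes this lifting holomorphic with approximation over a neighbourhood of $E$. ∎

## 4. Proof of Theorem 1.3.

Put $\widehat Z=Z\times\mathbb C^m$. A **framed section** is a pair $(\widehat F,f)$, where $\widehat F$ is a continuous $d$-valued section of $\widehat Z\to X$ and $f$ is a continuous section of $M(Z)$ over $X'$ such that the scheme $f(x)$ has cycle $\widehat F(x)$.

The pair is **holomorphic** on an open set if both maps are holomorphic there and the following holds at each of its points $x_0\in X_0$. There are finitely many holomorphic functions near $\widehat F(x_0)\subset\widehat Z$ which cut out the scheme $f(x)$ in $\widehat Z_x$ for all $x\in X'$ near $x_0$.

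We use that $K\cup X_0$ has a basis of Stein neighbourhoods [F2, Theorem 2.1]. We also use that a coherent sheaf on a Stein space which is locally free of bounded rank off a subvariety is generated there by finitely many global sections (Theorem A and induction on dimension).

**4.1 Lemma.** *After a homotopy which is fixed near $K\cup X_0$, a curvilinear section $F$ is the projection to $Z$ of a framed section which is holomorphic near $K\cup X_0$.*

*Proof.* Take the set $U$ in Definition 2 to be Stein. Let $\mathfrak c$ be the product of $\mathcal J$ and the conductor of the normalization of $X$. Its zero set is $X_0$. Choose finitely many sections $e_i$ of $\mathfrak c\cdot\nu_*\mathcal O_{W_0}$ spanning $\mathcal A$ over $U\setminus X_0$. Cut them off outside a smaller neighbourhood of $K\cup X_0$, and add continuous sections vanishing near $K\cup X_0$, so that $e_1,\dots,e_m$ span $\mathcal A$ over $X'$. They define a continuous map $\xi\colon X'\to\Xi$.

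Put $\widehat F(x)=(g,e)(W_x)$ for $x\in X'$ and $\widehat F(x)=F(x)\times\{0\}$ for $x\in X_0$. This is continuous. Local coordinates on the symmetric power are sums of a holomorphic function $\psi(z,e)$ over the $d$ points. Write $\psi=\psi(z,0)+\sum e_i\psi_i$. Near $K\cup X_0$ the first term contributes a holomorphic function, because $F$ is holomorphic. The others contribute the trace of a section of $\mathfrak c\cdot\nu_*\mathcal O_{W_0}$. This trace is holomorphic, because traces are weakly holomorphic.

So $\widehat F$ is holomorphic near $K\cup X_0$. There $(\xi,g_0)$ is a holomorphic section $f$ of $M(Z)$, and the image of $W_0$ under $(g_0,e)$ supplies the required equations.

It remains to extend $f$. Over a small open set in $X'$, the covering $W$ splits into pieces which $g$ maps into product charts of $Z$ with convex fibres. In these charts $g$ is a continuous map $W\to\mathbb C^k$, and sections of $M(Z)$ over $\xi$ are sections of $\mathcal A^k$. The latter approximate $g$ uniformly on compact sets: near any fibre, use functions which are constant near each of its points, and patch by a partition of unity in $x$.

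Go through a locally finite family of such open sets covering the remaining part of $X'$. On each one, replace $g$ by a convex combination of $g$ and a close approximant, with a cutoff function of $x$ as weight. Where $g$ already comes from a section of $M(Z)$, so does the combination. In the end $g$ comes from a global section $f$. ∎

**4.2 Lemma.** *Let $(\widehat F,f)$ be holomorphic on a Stein open set $U$. There are a neighbourhood $V$ of $U\times\{0\}$ in $U\times\mathbb C^N$, a holomorphic map $\Sigma\colon V\to S^d(\widehat Z)$ over $X$ extending $\widehat F$, and a dominating spray $\sigma\colon V|_{X'}\to M(Z)$ over $f$ with cycle $\Sigma$. Moreover, $(\Sigma(x,\alpha(x)),\sigma(x,\alpha(x)))$ is a holomorphic framed section whenever $\alpha$ is holomorphic on an open set and has its graph in $V$.*

*Proof.* We realize $(\widehat F,f)$ as a section of a complex space over all of $U$. The graph of $\widehat F$ is finite over $U$, so it has a Stein neighbourhood $\Omega\subset\widehat Z|_U$. Choose a proper injective holomorphic map $y\colon\Omega\to\mathbb C^p$ which embeds the regular part [N], and include the coordinates of $\mathbb C^m$ among its components.

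Let $\mathcal P$ be the space of polynomials of degree $\le d$ on $\mathbb C^p$. A subscheme $\zeta\subset\mathbb C^p$ of length $d$ is cut out by the members of $\mathcal P$ which vanish on it. Their annihilator $\zeta^\perp\subset\mathcal P^*$ has dimension $d$, and $\zeta\mapsto\zeta^\perp$ embeds the Hilbert scheme into the Grassmannian $\mathrm{Gr}(d,\mathcal P^*)$.

The pairs $(c,\zeta^\perp)\in S^d(\Omega)\times\mathrm{Gr}$ for which $\zeta$ has cycle $y(c)$ form a closed subvariety, since the Hilbert–Chow morphism is proper. Let $H$ be the union of those irreducible components which contain a reduced cycle $c$ over $X'$. Over $X'$, the points of $H$ are the limits of reduced subschemes of the fibres of $\Omega$. They include the open set $M_\Omega\subset M(Z)$ of schemes contained in $\Omega$. Membership in $M(Z)$ is a Zariski open condition on $\zeta$. Hence $M_\Omega=H\setminus H_0$ for a closed subvariety $H_0\supset H|_{X_0}$.

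Consider the sheaf of holomorphic $\mathcal P^*$-valued functions on $U$ whose value at each $x\in X'$ lies in $f(x)^\perp$. It is coherent. Indeed, near a point of $X_0$, saturate the given equations with respect to $X_0$. They then define a space $W$ which is finite over the base, and our sheaf is the annihilator of the kernel of the map from $\mathcal O\otimes\mathcal P$ to the direct image of $\mathcal O_W$. Hence there is a holomorphic map $\mu\colon U\to\mathrm{Hom}(\mathbb C^q,\mathcal P^*)$ with $\operatorname{im}\mu(x)=f(x)^\perp$ for $x\in U\setminus X_0$. Put
$$T=\{(c,\mu'):\ \operatorname{im}\mu'\subset E\text{ for some }(c,E)\in H\}.$$
Let $T_0\subset T$ be the set where $\operatorname{rank}\mu'<d$ or where one can take $(c,E)\in H_0$. Both are closed subvarieties by the proper mapping theorem, and $T\setminus T_0$ is a fibre bundle over $M_\Omega$ with smooth fibre. The pair $(\widehat F,\mu)$ is a holomorphic section of $T\to U$ which meets $T_0$ precisely over $X_0$.

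Apply Lemma 2.2 on a Stein neighbourhood of this section. Projecting to $S^d(\Omega)$ and to $M_\Omega$ gives $\Sigma$ and $\sigma$. After substituting $\alpha$ we get a new holomorphic map $\mu'$. Local generators of the coherent subsheaf of $\mathcal O\otimes\mathcal P$ annihilated by $\mu'$ supply the required equations. ∎

**4.3 Lemma.** *Let $L\subset X$ be compact and $\mathcal O(X)$-convex, $\varphi\in\mathcal J(X)$, and $A=L\cap\{|\varphi|\le1\}$. A framed section which is holomorphic near $A\cup X_0$ is homotopic to one which is holomorphic near $L\cup X_0$. During the homotopy it stays holomorphic near $A\cup X_0$, and $\widehat F$ is fixed modulo $\mathcal J$ and changes arbitrarily little on $A$.*

*Proof.* Take $\Sigma$ and $\sigma$ from Lemma 4.2 over a Stein neighbourhood of $A\cup X_0$. Put $B=L\cap\{|\varphi|\ge1/2\}$ and $C=A\cap B$. The set $\Omega=\{\varphi\ne0\}\subset X'$ is a Stein manifold, and $C$ is $\mathcal O(\Omega)$-convex.

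By cutting off $t$, extend $\sigma$ from a neighbourhood of $C\times\{0\}$ to a continuous lifting $\sigma_0\colon\Omega\times\mathbb C^N\to M(Z)$ with $\sigma_0(\cdot,0)=f$. Proposition 3.2 gives a homotopy $\sigma_s$, with $\sigma_1$ holomorphic, such that all $\sigma_s$ are holomorphic and close to $\sigma$ on a fixed neighbourhood of $C\times\{0\}$. Write $\sigma_s(x,t)=\sigma(x,t+c_s(x,t))$ by Lemma 2.3(b).

Apply Lemma 2.4 to $c_s$, with $A_0$ the closed unit disc and $B_0=\{1/2\le|\zeta|\le R\}$ for large $R$. The resulting $\alpha_s$ is small on $A$ and lies in $\mathcal J$, so its graph is in $V$ over a fixed neighbourhood of $A\cup X_0$. Use $(\Sigma,\sigma)(x,\alpha_s(x))$ there, and use $\sigma_s(x,\beta_s(x))$ with its cycle near $B$. These agree near $C$ and give the required homotopy near $L\cup X_0$. A cutoff function in the parameter $s$ extends it to $X$. ∎

We now prove Theorem 1.3. Start with the framed section of Lemma 4.1, and let $L\supset K$ be compact and $\mathcal O(X)$-convex. Choose $\varphi_1,\dots,\varphi_r\in\mathcal J(X)$ with $|\varphi_i|<1$ on $K$, and put
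$$L_j=L\cap\{|\varphi_i|\le1\text{ for }i>j\}.\tag{4.1}$$
We can arrange that $L_0$ lies in the given neighbourhood of $K\cup X_0$. Since $L_{j-1}=L_j\cap\{|\varphi_j|\le1\}$, applying Lemma 4.3 $r$ times makes the framed section holomorphic near $L\cup X_0$.

Repeat this along an exhaustion of $X$, with errors of sum less than $\epsilon$, and project to $Z$. The concatenated homotopies converge locally uniformly to a holomorphic $d$-valued section. Congruence modulo $\mathcal J$ passes to the limit because $\mathcal J$ is coherent. ∎

## 5. Proof of Theorem 1.1.

By Theorem 1.3 it suffices to make $F$ curvilinear by a homotopy which is fixed near $K\cup X_0$. Let $F$ be holomorphic on $U\supset K\cup X_0$.

If $d=1$, then $F$ is already curvilinear. If $k=0$, it is already holomorphic. If $k=1$, the divisors $F(x)\subset Z_x$, $x\in X'$, form a curvilinear covering. For $W_0$ we take the pull-back by $F|_U$ of the finite map $Z\times_XS^{d-1}(Z)\to S^d(Z)$, which over $X'$ is the universal divisor.

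For $n\le2$ we need two topological lemmas. Let $M^{\rm top}$ be the space of triples $(x,\xi,g)$ with $x\in X'$, $\xi\in\Xi$ and $g$ a map from the *support* of $\xi$ to $Z_x$. It is topologized by $\xi$ and the cycle of the graph of $g$. Let $\kappa\colon M^{\rm top}\to S^d(Z)|_{X'}$ be the cycle map. A section of $M^{\rm top}$ yields a curvilinear covering with a continuous map to $Z$.

**5.1 Lemma.** *The map $\kappa$ is $2$-connected.*

*Proof.* A cycle with distinct points of multiplicities $d_1,\dots,d_r$ has arbitrarily small neighbourhoods $O$ which are products of a ball in $X'$ and of the $d_i$-th symmetric powers of balls in the fibres. Contracting these balls retracts $\kappa^{-1}(O)$ onto the manifold $\Xi'$ of schemes in $\Xi$ decomposed into disjoint parts of lengths $d_1,\dots,d_r$.

The reduced schemes form a dense Zariski open subset of $\Xi'$. It is the quotient of the manifold of $d$-frames in $\mathbb C^m$ by the product of the symmetric groups $\mathfrak S_{d_i}$. The frame manifold is simply connected because $m>d$. So $\Xi'$ is connected and $\pi_1(\Xi')$ is generated by transpositions. A transposition is represented by the loop $|s|=\delta$ in a family of point pairs $a\pm\sqrt s\,v$. This loop contracts in $\Xi'$ through the double point at $s=0$. Hence $\kappa^{-1}(O)$ is simply connected.

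We conclude by Smale's argument [Sm]. Take a map of a disc of dimension $\le2$ into $S^d(Z)|_{X'}$, lifted on the boundary. Choose a fine cover by sets $O$, a star refinement of the same kind, and a triangulation subordinate to the refinement. Lift the vertices. Then lift the edges within preimages of members of the refinement, and the triangles within preimages of members of the first cover. The projection of this lifting is close to the given map, and hence is homotopic to it relative to the boundary. ∎

**5.2 Lemma.** *Let $\Omega\subset X'$ be open and $N\subset\Omega$ closed. Suppose that $F|_\Omega$ is homotopic as a map, relative to $N$, to $\kappa f'$ for some $f'\colon\Omega\to M^{\rm top}$. Then $F|_\Omega$ is homotopic through sections, relative to $N$, to $\kappa f$ for a section $f$ which agrees with $f'$ on $N$.*

*Proof.* The fibration $Z|_{X'}\to X'$ has a continuous path lifting function which lifts constant paths to constant paths [H]. Applied to each value, it transports points of $S^d(Z)$ and of $M^{\rm top}$, compatibly with $\kappa$. Let $H_s$ be the homotopy, with $H_1=F$. Transport $H_s(x)$ to the fibre over $x$ along the projection of the path $H_{s'}(x)$, $s\le s'\le1$. ∎

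Now let $n\le2$. Let $W_0$ be the disjoint union of the normalizations of the irreducible components of the graph of $F|_U$, each repeated according to its multiplicity. Normal spaces of dimension $\le2$ are Cohen–Macaulay, so $\nu\colon W_0\to U$ is flat over $U\setminus X_0$.

The points at which a fibre of $\nu$ has embedding dimension $\ge2$ form a subvariety of $W_0$. It contains no curve over $X'$, since at a general point of a curve $W_0$ is smooth and $\nu$ immerses the curve. Its points over $X'$ therefore project to a closed discrete subset of $U$. Add to $X_0$ the finitely many of these which lie in $K$, shrinking $\mathcal J$ accordingly, and remove the others from $U$.

Shrink $U$ to a Stein neighbourhood of $K\cup X_0$ and choose generators of $\nu_*\mathcal O_{W_0}$ over $U\setminus X_0$. They give a lifting of $F$ to $M^{\rm top}$ over $U\setminus X_0$, for some $m>d$.

We extend this lifting along the sets (4.1). Suppose it is given near $A\cup X_0$ (outside $X_0$), where $A=L\cap\{|\varphi|\le1\}$. The set $A\cap\{|\varphi|\ge1/3\}$ is holomorphically convex in the Stein manifold $\Omega=\{\varphi\ne0\}$. It therefore has a compact neighbourhood $N$, inside the domain of the lifting, which is a regular sublevel set of a strongly plurisubharmonic Morse exhaustion of $\Omega$.

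Up to homotopy, $\Omega$ is obtained from $N$ by attaching cells of dimension at most two. By Lemmas 5.1 and 5.2, $F|_\Omega$ is homotopic through sections, relative to $N$, to a section to which the lifting extends. Cut off this homotopy by a function which vanishes for $|\varphi|\le2/5$ and equals $1$ for $|\varphi|\ge1/2$. Nothing changes near $A\cup X_0$, and the new section has a lifting near $L\cup X_0$.

Along an exhaustion of $X$ these modifications are locally finite. The result is a curvilinear section which agrees with $F$ near $K\cup X_0$. ∎

*Proof of Corollary 1.5.* One implication is Theorem 1.3. For the other, let $F$ be holomorphic. As above, its normalized graph is flat with curvilinear fibres outside a subvariety $\Gamma\subset X$ of codimension at least two. So $F$ lifts to $M^{\rm top}$ over $X\setminus\Gamma$. The pair $(X,X\setminus\Gamma)$ is $3$-connected, and $X$ has the homotopy type of a $3$-complex. Hence the identity of $X$ is homotopic to a map $r$ into $X\setminus\Gamma$. Then $F$ is homotopic to $F\circ r$, which lifts, and Lemma 5.2 applies. ∎

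## 6. Proof of Theorem 1.2.

All three examples use the following fact.

**6.1 Lemma.** *Let $Q\not\equiv0$ be a holomorphic symmetric matrix of rank $\le1$ on a connected complex manifold. Locally $Q=a\,\eta\otimes\eta$, where $a$ and the vector $\eta$ are holomorphic and the zero set of $\eta$ has codimension at least two. The line bundle $\operatorname{im}Q$ on $\{Q\ne0\}$ extends to the whole manifold. On $\mathbb C^n$ the factorization is global.*

*Proof.* Divide a nonzero column by the greatest common divisor of its entries to obtain $\eta$. The factor $a$ is holomorphic where $\eta\neq0$, hence everywhere. The local vectors $\eta$ are unique up to units, so they define a line bundle. On $\mathbb C^n$ this bundle is trivial. ∎

*Proof of (a).* It suffices to take $n=3$ and $k=2$, since the general case follows by restriction and projection. The involution $\iota(u,v,y)=(-u,-v,y)$ acts freely on the surface
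$$\widetilde X_0=\{u^2y=v^2-1\}.$$
The map $(x,y,z)=(u^2,y,uv)$ identifies the quotient with the smooth surface
$$X_0=\{z^2=x(xy+1)\}\subset\mathbb C^3.$$
The complement in $\widetilde X_0$ of either line $\{u=0,\ v=\pm1\}$ is isomorphic to $\mathbb C^2$, with coordinates $u$ and $(v\pm1)/u^2$. These two charts have connected intersection, so $\widetilde X_0$ is simply connected.

On $X_0$ consider the holomorphic $d$-valued map
$$F_0=[(u,v),\,(-u,-v),\,(0,2),\dots,(0,d-1)].$$
Its $d$ values are distinct everywhere. Extend it to a neighbourhood of $X_0$ by a holomorphic retraction, and multiply all values by a cutoff function. This gives a continuous unramified section $F$.

Suppose that a holomorphic section $G=[z_1,\dots,z_d]$ agrees with $F$ on $X_0$. Let $\omega$ be the exterior product of the evaluations at $z_1,\dots,z_d$ on polynomials of degree $\le d$. It is defined up to sign, and $\omega\otimes\omega$ is holomorphic on $\mathbb C^3$ and nowhere zero on $X_0$. Write $\omega\otimes\omega=a\,\eta\otimes\eta$ globally.

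On $\widetilde X_0$ the values are ordered, so $\omega=\psi\eta$ for a nowhere vanishing holomorphic function $\psi$ with $\psi\circ\iota=-\psi$. Write $\psi=e^\gamma$. Then $\gamma\circ\iota-\gamma$ is a constant odd multiple of $\pi i$. But this function changes sign under $\iota$, a contradiction. ∎

For $d=2$ this is a failure of interpolation for the cone $\mathbb C^2/\pm1$. That phenomenon was discovered for affine toric targets by Lärkäng and Lárusson [LL].

*Proof of (b).* It suffices to take $n=k=d=2$. Larger $n$ and $k$ are obtained by taking products, and larger $d$ by placing the other values in a disjoint trivial bundle.

Let $\phi$ be a proper holomorphic map from the unit disc to $\mathbb C^2$. Glue two copies of $\mathbb C^2_x\times\mathbb C^2_y$ over $D=\{|x_1|<1\}$ by $y\mapsto y+\phi(x_1)$. The resulting manifold $Z$ is Hausdorff because $\phi$ is proper. Translations in $y$ form a global dominating spray, so $Z\to\mathbb C^2$ is elliptic.

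Let $X_0=\{x_1=0\}$. Near $X_0$ put $F=[(\sqrt{x_2},0),(-\sqrt{x_2},0)]$ in the first copy. Near and outside $bD$ let $F$ consist of the two zero sections. In between, scale both values to zero in the first copy, which joins the two definitions continuously.

Suppose that $G$ is holomorphic and homotopic to $F$ relative to $X_0$. Over $\mathbb C^2\setminus D$ it has one value in each copy. So the closed subvariety $\Gamma\subset\mathbb C^2$ on which its two values coincide lies in $D$. Every irreducible curve in $\Gamma$ is then finite over the $x_2$-axis, and $x_1$ is constant on it by Liouville's theorem.

Over $D$ write $G=[y,y']$ and $Q=(y-y')\otimes(y-y')$. On $X_0$ we have $Q=4x_2\,(1,0)\otimes(1,0)$. In the factorization $Q=a\,\eta\otimes\eta$ at the origin it follows that $\eta(0)\ne0$, $a(0)=0$ and $a|_{X_0}\not\equiv0$. Thus $\Gamma$ contains a curve through the origin other than $X_0$, a contradiction. ∎

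*Proof of (c).* Let $Y=(\mathbb C^*)^3$ and $P=\{[y,y^{-1}]:y\in Y\}\subset Y^2_{\rm sym}$. The space $P$ retracts by deformation onto the quotient $P_0$ of the real $3$-torus by inversion, which is a finite $3$-complex. By Eliashberg's theorem [E] there are a Stein manifold $X$ of dimension three and a homotopy equivalence $F\colon X\to P$.

Suppose that $F$ is homotopic in $Y^2_{\rm sym}$ to a holomorphic map $G$. The product of the two values is a homotopy in $Y$ starting at $1$, so it has a continuous square root. Dividing both values by this root, we may assume that the homotopy stays in $P$. Then $G\colon X\to P$ is a holomorphic homotopy equivalence.

Logarithmic coordinates identify a neighbourhood $N$ of $o=[1,1]$ with a ball in $\mathbb C^3$ modulo $\pm1$. Let $\lambda$ be the line bundle on $N\setminus\{o\}$ spanned by $\pm\zeta$. Let $\theta$ be the image of $c_1(\lambda)$ under the maps of integral cohomology groups
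$$H^2(N\setminus\{o\})\to H^3(N,N\setminus\{o\})=H^3(P,P\setminus\{o\})\to H^3(P).$$
The link of $o$ in $P_0$ is $\mathbb{RP}^2$, and $c_1(\lambda)$ generates $H^2(\mathbb{RP}^2)=\mathbb Z/2$. So $\theta|_{P_0}$ is represented by a cochain equal to $1$ on a single $3$-simplex. Since $P_0$ is a closed nonorientable pseudomanifold, this generates $H^3(P_0)=\mathbb Z/2$. Thus $\theta\ne0$, and in particular $G$ is nonconstant.

On the other hand, Lemma 6.1 applied to the pull-back of $\zeta\otimes\zeta$ shows that $G^*\lambda$ extends to a line bundle on $G^{-1}(N)$. Hence $G^*\theta=0$, a contradiction. ∎
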